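# Exact spin density wave order in spin-orbit coupled lattice spin-1 bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ferromagnetic spin-1 bosons on a square lattice with one dimensional spin-orbit coupling at angle $\theta=\pi$, where Gutzwiller theory predicts a spin density wave [Pixley *et al.*, Phys. Rev. B **93**, 081101 (2016)]. We prove that the full quantum model has this order in the thermodynamic limit. For weak interactions and $|U_2|/U_0>\Omega^2/(4t^2+\Omega^2)$, its amplitude is exactly equal to the density. The threshold is sharp: below it, the amplitude per atom tends to zero in the same limit. We also show that the order is lost as the interaction energy per atom grows, and that it is asymptotically absent between the Mott lobes. A hidden symmetry makes the proposed zone edge superfluid degenerate with a transverse spin density wave, and the model has no sign problem at this angle.

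---

Raman dressing gives neutral atoms a spin-orbit coupling (SOC) and a dispersion with several degenerate minima [1,2]. Interactions then select the order of a Bose gas, producing magnetized and striped phases [3,4]. An optical lattice adds strong correlations to this competition, and raises the question of which mean field phases survive quantum fluctuations.

Pixley, Natu, Spielman, and Das Sarma [5] treated the two dimensional spin-1 problem with a numerical Gutzwiller ansatz. At SOC angle $\theta=\pi$ they found a superfluid with spin density wave (SDW) order, followed at stronger interactions by a zone edge superfluid and then a Mott insulator. Later work developed real space mean field theory [6] and analyzed one dimensional systems [7,8]. Exact results establish ferromagnetism without SOC [9,10], and a saturated striped ground state in an effective spin model for spin-1/2 Mott insulators [11]. To our knowledge, SDW order in the model of Ref. [5] has not been established beyond a variational ansatz.

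Here we prove that this order exists, with no ansatz and no cutoff on the occupation numbers. We find its exact amplitude and its weak coupling phase boundary. The boundary agrees with the usual miscibility criterion for two dressed states [1,3]. That criterion alone does not imply long range order, because sufficiently dilute domain walls cost less energy than the error of mean field theory. We exclude such walls by showing that every relevant error is small compared with their own energy, however rare they are.

We then show that interactions remove the order in two further controlled limits. All results concern ground states at $\theta=\pi$.

*Model and Hidden Symmetry —* On an $L\times L$ torus with $L$ even, the Hamiltonian of Ref. [5] is

$$
H=-t\sum_{\langle ij\rangle}(a_i^\dagger\mathcal R_{ij}a_j+\text{H.c.})+\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}(\mathbf S_i^2-2n_i)+\Omega S_i^z-\mu n_i\Big].
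$$

The spin-1 matrix $\mathcal R$ equals $e^{i\pi F_x}$ on $x$ bonds and the identity on $y$ bonds. We take $t,\Omega>0$ and write

$$
U=U_0>0,\qquad \kappa=-U_2,\qquad r=\kappa/U\in(0,1),\qquad g=U-\kappa .
$$

As usual, the SOC can be traded for a rotating field [7]. Since $e^{i\pi F_x}|m\rangle=-|{-m}\rangle$, we set $b_{im}=a_{im}$ on even columns and $b_{im}=-a_{i,-m}$ on odd columns. With $\Theta_i=b_{i0}^2-2b_{i+}b_{i-}$ and $\mathbf S_i^2=n_i(n_i+1)-\Theta_i^\dagger\Theta_i$, we obtain

$$
H=\sum_m b_m^\dagger(h_m-\mu)b_m+\sum_iV_i,\qquad V_i=\frac g2n_i(n_i-1)+\frac\kappa2\Theta_i^\dagger\Theta_i. \tag{1}
$$

Here $h_m$ consists of hopping $-t$ and the potential $m\Omega(-1)^{x_i}$. Three consequences hold at every coupling.

First, the longitudinal SDW order parameter

$$
M=\sum_i(-1)^{x_i}S_i^z=N_+-N_-
$$

is conserved, where $N_m$ counts the $b_m$ bosons. An analogous charge for spin-1/2 was found in Ref. [11]. Translation by one column is a symmetry of the original Hamiltonian and reverses $M$.

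Second, the symmetry $e^{i\pi M/2}$ multiplies $a_{j,\pm1}$ by $\pm i(-1)^{x_j}$. It shifts the momenta of these components by $\mathbf Q=(\pi,0)$ and turns a uniform $S^x$ into a staggered $S^y$. The zone edge superfluid of Ref. [5] therefore has a degenerate partner with a transverse SDW, even within the Gutzwiller ansatz. Below, SDW always means the longitudinal order $M$, which this symmetry leaves unchanged.

Third, all off-diagonal elements of Eq. (1) are nonpositive in the occupation basis, so there is no sign problem. Hopping and spin-changing collisions connect each sector of fixed $N$ and $M$. By the Perron-Frobenius theorem, applied as in Ref. [10], the lowest state of each sector is unique and positive. It is therefore invariant under translations by $2\hat x$ and $\hat y$. We let $\Psi$ denote any normalized global ground state of this form, with energy $E$. Such states span the ground space.

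*Saturated Spin Density Wave Phase —* The lowest eigenvalue of $h_\pm$ and its positive eigenfunction are given by

$$
\varepsilon=-2t-\sqrt{4t^2+\Omega^2},\qquad \phi_\pm(i)^2=1\mp\gamma(-1)^{x_i},\qquad \gamma=\frac{\Omega}{\sqrt{4t^2+\Omega^2}}.
$$

The $m=0$ band begins higher by $\Delta=\sqrt{4t^2+\Omega^2}-2t>0$. Let $\lambda=\mu-\varepsilon$, and define the healing length $\xi=\sqrt{t/\lambda}$. We fix $t,\Omega,r$ and an arbitrary $A>0$, and consider

$$
\lambda\ \text{small},\qquad 0<U\le A\lambda,\qquad L\ge L_0\xi, \tag{2}
$$

where $L_0$ is a constant. The density is of order $\lambda/U$, so this regime includes weak coupling at any filling of order one or larger. Constants $C,c>0$ depend only on the fixed parameters. Errors $o(1)$ vanish as $\lambda\to0$, uniformly in $U$, $L$, and $\Psi$.

**Theorem 1.** *In regime (2), with $\rho=N/L^2$:*

*(a) If $r>\gamma^2$, there is a $\lambda_*>0$, independent of $L$ and $U$, such that every $\Psi$ has exactly $M=\pm N$ when $\lambda\le\lambda_*$. Moreover,*

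$$
\rho=\frac{[1+o(1)]\,\lambda}{g(1+\gamma^2)},\qquad \langle S_i^z\rangle=\rho\,[-\gamma+o(1)]\pm\rho\cos(\pi x_i). \tag{3}
$$

*(b) If $r<\gamma^2$, then $M/N=o(1)$ and $\rho=[1+o(1)]\lambda/(U-\kappa\gamma^2)$.*

In case (a), $\langle M^2\rangle/L^4=\rho^2$ on every large torus. This is long range order at a fixed nonzero interaction strength.

The proof rests on the following property of pairs of atoms, which we derive in the next section. Distances are graph distances on the torus.

**Lemma.** *For $\sigma,\sigma'=\pm$, let*

$$
f_{\sigma\sigma'}(i,j)=\frac{\|b_{i\sigma}b_{j\sigma'}\Psi\|}{\phi_\sigma(i)\phi_{\sigma'}(j)}.
$$

*In regime (2) there are numbers $0\le\bar f_{\sigma\sigma'}\le C\lambda/U$ such that, for $|i-j|$ below any fixed bound,*

$$
f_{+-}(i,j)=[1+o(1)]\bar f_{+-},\qquad \|b_{i0}^2\Psi\|=o(1)\bar f_{+-}, \tag{4}
$$

*and $f_{\sigma\sigma}(i,j)=\bar f_{\sigma\sigma}+o(\lambda/U)$.*

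The errors in Eq. (4) are relative to $\bar f_{+-}$. They remain useful when the whole system contains a single domain wall or a single minority atom.

To prove part (a), we compare $H$ with

$$
H'=\sum_{\sigma=\pm}b_\sigma^\dagger(h_\sigma-\mu)b_\sigma+\frac g2\sum_i\tilde n_i(\tilde n_i-1),\qquad \tilde n_i=n_{i+}+n_{i+\hat x,-}.
$$

Translating only the $-$ atoms by one column turns $h_-$ into $h_+$ and makes $H'$ spin independent. Its lowest spatial wavefunction is positive and hence permutation symmetric. Its minimum is therefore attained with $+$ atoms alone [9]. On such states $H'=H$, so $H'\ge E$.

We now evaluate $H-H'$ in $\Psi$ and drop the repulsive terms involving $m=0$:

$$
0\ge(\Delta-\lambda)\langle N_0\rangle+\sum_i\Big[(U+\kappa)\langle n_{i+}n_{i-}\rangle-g\langle n_{i+}n_{i+\hat x,-}\rangle-2\kappa\|b_{i0}^2\Psi\|\,\|b_{i+}b_{i-}\Psi\|\Big].
$$

We have $\phi_+^2\phi_-^2=1-\gamma^2$ and $\phi_-(i+\hat x)=\phi_+(i)$, while $\phi_+^4$ averages to $1+\gamma^2$. Equation (4) then gives

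$$
0\ge(\Delta-\lambda)\langle N_0\rangle+2UL^2\bar f_{+-}^{\,2}\,[r-\gamma^2-o(1)].
$$

For $r>\gamma^2$ and small $\lambda$, this forces $\langle N_0\rangle=0$ and $\bar f_{+-}=0$. Every sector with $|M|<N$ contains configurations with an $m=0$ atom, and $\Psi$ is strictly positive in its sector. Hence $|M|=N$.

For part (b), let $\rho_\sigma=\langle N_\sigma\rangle/L^2$. The covariance matrix of the two atom numbers in an $\ell\times\ell$ block, with $\ell$ even, is positive semidefinite. By the Lemma, this matrix divided by $\ell^4$ is

$$
\bar f_{\sigma\sigma'}^{\,2}-\rho_\sigma\rho_{\sigma'}+\delta_{\sigma\sigma'}\rho_\sigma/\ell^2+o(\lambda^2/U^2).
$$

Let $\ell\to\infty$ after $\lambda\to0$, using $\lambda/U\ge1/A$. Then $\bar f_{\sigma\sigma'}^{\,2}\ge\rho_\sigma\rho_{\sigma'}-o(\lambda^2/U^2)$ as matrices.

Define $\Gamma_{\pm\pm}=g(1+\gamma^2)$ and $\Gamma_{\pm\mp}=(U+\kappa)(1-\gamma^2)$. The interaction energy per site is at least $\frac12\sum\Gamma_{\sigma\sigma'}\bar f_{\sigma\sigma'}^{\,2}-o(\lambda^2/U)$. For $r<\gamma^2$ the matrix $\Gamma$ is positive definite, so

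$$
\frac E{L^2}\ge-\lambda(\rho_++\rho_-)+\frac12\sum_{\sigma\sigma'}\Gamma_{\sigma\sigma'}\rho_\sigma\rho_{\sigma'}-o(\lambda^2/U).
$$

Coherent states with amplitudes $\sqrt{\rho_\sigma}\phi_\sigma$ attain this quadratic function for any $\rho_\pm\ge0$. The true densities thus approach its unique minimum, $\rho_\pm=\lambda/[2(U-\kappa\gamma^2)]$. This proves (b).

The same argument with one species gives the density in (a). Finally, $E\le0$ implies for the occupied species that

$$
t\sum_{\langle ij\rangle}\phi(i)\phi(j)\,\big\|[b_i/\phi(i)-b_j/\phi(j)]\Psi\big\|^2\le\lambda N. \tag{5}
$$

By periodicity, $\langle n_i\rangle=[1+o(1)]\rho\,\phi(i)^2$. Combining this with $S_i^z\Psi=\pm(-1)^{x_i}n_i\Psi$ gives Eq. (3). ∎

*Pair Correlations in the Ground State —* We now prove the Lemma. Set $t=1$ and let $K=H-E$, which is nonnegative on the whole Fock space. We adapt two standard ideas: differential inequalities for reduced densities [12], and Feynman-Kac proofs of Harnack inequalities [13].

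**Step 1: Local density bounds.** Let $w_z(i)=e^{-|i-z|/\xi}$. For every site $z$ and a suitable constant $a$, we claim the operator inequalities

$$
\sum_iw_z(i)\,(Un_i^2+n_{i0})\le C(K+\lambda/U), \tag{6}
$$

$$
U\sum_iw_z(i)\,n_i\le C(K+1), \tag{7}
$$

$$
U\sum_{|i-z|\le a\xi}(n_{i+}+n_{i-})\ge c-CK. \tag{8}
$$

For Eq. (6), put $\beta_i^2=w_z(i)/2$ and $\alpha_i^2=1-\beta_i^2$. Replace each $b_{im}$ by $\alpha_ib_{im}$ in the normal ordered form of $K$. The resulting operator $K_\alpha$ is nonnegative, since it arises from $K$ by mixing each mode with a vacuum mode on a beam splitter. Hence $K\ge K-K_\alpha$.

For $k=h_m-\mu$, the matrix $k-\alpha k\alpha-\beta k\beta$ has only nearest neighbor entries, of size

$$
\tfrac12[(\alpha_i-\alpha_j)^2+(\beta_i-\beta_j)^2]\le C\lambda w_z(i).
$$

Using $k\ge\Delta\delta_{m0}-\lambda$ and $1-\alpha_i^4\ge\beta_i^2$, we find

$$
K\ge\sum_iw_z(i)\Big[\frac g4n_i(n_i-1)+\frac\Delta2n_{i0}-C\lambda n_i\Big].
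$$

Completing the square, with $g\le A\lambda$ and $\sum_iw_z(i)\le C/\lambda$, gives Eq. (6). Equation (7) follows from $2Un_i\le U^2n_i^2/\lambda+\lambda$.

For Eq. (8), take $u(i)=\phi_+(i)\max\{0,1-|i-z|/(a\xi)\}$. Choose $a$ large enough that $\langle u,(h_+-\varepsilon)u\rangle\le\lambda\|u\|^2/2$, and set $L_0=4a$. Apply the unitary displacement $b_{i+}\to b_{i+}+se^{i\vartheta}u(i)$ to $K$ and average over $\vartheta$:

$$
0\le K-\frac\lambda2s^2\|u\|^2+2Us^2\sum_iu(i)^2n_i+\frac U2s^4\sum_iu(i)^4 .
$$

Take $s^2=\lambda/(4U)$, and use $u^2\le2$ and $\lambda\|u\|^2\ge c$. This gives Eq. (8) with the total density on the left. By Eq. (6), the $m=0$ atoms contribute at most $C(UK+\lambda)$, so they can be removed.

We will also use this consequence of Eq. (6), valid for any vector $\psi$:

$$
U^2\|(n_i+1)\psi\|^2\le C\lambda\langle\psi,(K+1)\psi\rangle. \tag{9}
$$

**Step 2: Equations for a pair.** For $X=(i,j)$, write $d_X=|i-j|$ and

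$$
\chi(X)=\frac{b_{i+}b_{j-}\Psi}{\phi_+(i)\phi_-(j)},\qquad \zeta(X)=b_{i0}b_{j0}\Psi .
$$

Let $f(X)=\|\chi(X)\|$ and $f_*=\max_Xf(X)e^{-d_X/\xi}$. We commute two annihilation operators through $K\Psi=0$, using

$$
[b_{i\pm},V_i]=(gn_i+2\kappa n_{i\mp})b_{i\pm}-\kappa b_{i\mp}^\dagger b_{i0}^2,
$$

$$
[b_{i0},V_i]=(gn_i+\kappa n_{i0})b_{i0}-2\kappa b_{i0}^\dagger b_{i+}b_{i-}.
$$

The result is

$$
(K+\mathcal L+v-2\lambda)\chi=J,\qquad (K+\mathcal L_0+v_0+2\Delta-2\lambda)\zeta=J_0. \tag{10}
$$

The operator $\mathcal L$ acts on $X$ and is the sum of the two random walk generators $\phi_\pm^{-1}(h_\pm-\varepsilon)\phi_\pm$. Similarly, $\mathcal L_0$ is the sum of two copies of $h_0+4$. The potentials $v,v_0$ are diagonal and nonnegative, with $v\le CU(n_i+n_j+1)$. The sources are

$$
J=\frac{\kappa\,[b_{j+}^\dagger b_{i+}\zeta(j,j)+b_{j-}b_{i-}^\dagger\zeta(i,i)]}{\phi_+(i)\phi_-(j)},
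$$

$$
J_0=2\kappa\,[b_{j0}^\dagger b_{i0}b_{j+}b_{j-}+b_{j0}b_{i0}^\dagger b_{i+}b_{i-}]\Psi .
$$

All of these vectors have nonnegative entries. Taking the inner product of the first equation with $\chi(X)$ and applying Cauchy-Schwarz gives

$$
\mathcal K(X)\equiv\langle\chi(X),K\chi(X)\rangle\le2\lambda f^2-\tfrac12\mathcal L(f^2)+f\|J\|_\infty, \tag{11}
$$

where $\|\cdot\|_\infty$ is the maximum of the norm over $X$.

Equations (9) and (11), used at $i=j$, give $\|J_0\|_\infty^2\le C\lambda(f_*^2+f_*\|J\|_\infty)$. At a maximum of $\|\zeta(X)\|$ we have $\langle\zeta,\mathcal L_0\zeta\rangle\ge0$, so $2(\Delta-\lambda)\|\zeta\|_\infty\le\|J_0\|_\infty$. The equation for $\zeta$ then bounds $\langle\zeta,K\zeta\rangle$ by $C\|J_0\|_\infty^2$ at every $X$. Equation (9) in turn gives $\|J\|_\infty^2\le C\lambda\|J_0\|_\infty^2$.

Solving these inequalities, and using Eqs. (9) and (11) once more, we obtain

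$$
\|J\|_\infty\le C\lambda f_*,\qquad \|\zeta\|_\infty\le C\sqrt\lambda f_*,\qquad \|v\chi(X)\|\le C\sqrt\lambda f_*e^{d_X/\xi}. \tag{12}
$$

If $f_*=0$, Eq. (4) is immediate, so assume $f_*>0$.

Let $P_s=e^{-s\mathcal L}$, a product of two one-particle kernels $p_s$. We need the standard heat kernel estimates for a periodic walk. For any fixed $B$ and $s\le\xi^2$,

$$
p_s(i,j)\le C_B(1+s)^{-1}e^{-B|i-j|/\sqrt{1+s}} . \tag{13}
$$

On $\mathbb Z^2$, the local limit theorem states that $s\,p_s(i,j)-\phi(j)^2\mathcal G((j-i)/\sqrt s)\to0$ uniformly as $s\to\infty$, where $\mathcal G$ is a Gaussian density. Both facts follow from the Bloch representation, because the lowest band is analytic and has one nondegenerate minimum in the reduced zone. The torus kernel is the sum over images.

For $T=\delta\xi^2$ with $\delta\le1$, Eq. (10) gives

$$
\chi=e^{-T(K+\mathcal L+v-2\lambda)}\chi+\int_0^Te^{-s(K+\mathcal L+v-2\lambda)}J\,ds. \tag{14}
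$$

Entrywise, $0\le e^{-s(K+\mathcal L+v)}\le e^{-sK}P_s$. Together with Eq. (12), this implies

$$
f(X)\le e^2\|e^{-TK}P_T\chi(X)\|+C\delta f_*. \tag{15}
$$

**Step 3: The two species come within a healing length.** Define

$$
[\![Y]\!]=\frac{\lambda}{L^2}\sum_Xe^{-2d_X/\xi}\,Y(X),\qquad G=[\![f^2]\!].
$$

Periodicity gives $\lambda\sum_je^{-2|i-j|/\xi}f(i,j)^2\le2G$ for every $i$. Equation (13) and the triangle inequality then yield $P_T(f^2)(X)\le C_\delta e^{2d_X/\xi}G$. Taking $\delta$ small in Eq. (15), we conclude that $f_*^2\le CG$.

Next, sum Eq. (11) against $\phi_+(i)^2\phi_-(j)^2e^{-2d_X/\xi}$. The operator $\mathcal L$ is symmetric with weight $\phi_+(i)^2\phi_-(j)^2$, and $|\mathcal Le^{-2d_X/\xi}|\le C\sqrt\lambda\,e^{-2d_X/\xi}$. Thus $[\![\mathcal K]\!]\le C\sqrt\lambda\,G$.

Consider a pair with $d_X>R\xi$. Any $\pm$ atom near its midpoint forms a shorter pair of opposite spins with one of its ends. To use this, evaluate Eq. (8) in $\chi(X)$, with $z$ midway along a shortest path from $i$ to $j$:

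$$
cf(X)^2\le C\mathcal K(X)+U\sum_{|l-z|\le a\xi}\langle\chi(X),(n_{l+}+n_{l-})\chi(X)\rangle .
$$

Since annihilation operators commute,

$$
\langle\chi(i,j),n_{l+}\chi(i,j)\rangle\le C\langle\chi(l,j),n_{i+}\chi(l,j)\rangle .
$$

Both $|l-i|$ and $|l-j|$ are at most $d_X/2+(a+1)\xi$, so

$$
e^{-2d_X/\xi}\le Ce^{-R/2}\,e^{-2|l-j|/\xi}\,w_l(i).
$$

We sum over $i$ using Eq. (7), then over $l$ and $j$, and treat $n_{l-}$ symmetrically. This gives

$$
[\![f^2\,\mathbf 1_{d_X>R\xi}]\!]\le C(\sqrt\lambda+e^{-R/2})\,G .
$$

For a large fixed $R$ and small $\lambda$, the right side is at most $G/2$. There are only $O(L^2\xi^2)$ remaining pairs. One of them, $X_1=(i_1,j_1)$, therefore satisfies $d_{X_1}\le R\xi$ and $f(X_1)\ge cf_*$.

**Step 4: The two species come into contact.** Put $X_0=(i_1,i_1)$. Fix $\delta$ small enough that Eq. (15) gives $\|e^{-TK}P_T\chi(X_1)\|\ge cf_*$.

By Eq. (13), endpoints $X$ with a coordinate farther than $R'\xi$ from $i_1$ contribute at most half of this lower bound, for a large fixed $R'$. For the other endpoints, the local limit theorem gives $P_T(X_1,X)\le CP_T(X_0,X)$. All the vectors are nonnegative, so

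$$
Z\equiv\|e^{-TK}P_T\chi(X_0)\|\ge cf_* .
$$

Let $\psi=e^{-TK}P_T\chi(X_0)/Z$. Since $Ke^{-2TK}\le1/T$ and $P_T(f^2)(X_0)\le Cf_*^2$, we have $\langle\psi,K\psi\rangle\le C\lambda$. Define

$$
Z(\tau)=\big\langle\psi,[e^{-T(K+\mathcal L+\tau v)}\chi](X_0)\big\rangle,\qquad Z(0)=Z .
$$

By the Feynman-Kac formula, $Z(\tau)$ is the Laplace transform of a positive measure, so it is log convex. Equation (14) then implies

$$
f(X_0)\ge Z(1)\ge Z\,e^{Z'(0)/Z}.
$$

For $s\le T$, Eqs. (6) and (13) give

$$
\sum_XP_s(X_0,X)\,\|v(X)e^{-sK}\psi\|^2\le\frac{C\lambda}{1+s}.
$$

Differentiating the exponential and applying Cauchy-Schwarz,

$$
|Z'(0)|\le\sqrt{P_T(f^2)(X_0)}\int_0^T\sqrt{\frac{C\lambda}{1+s}}\,ds\le Cf_* .
$$

Hence $\bar f_{+-}\equiv f(X_0)\ge cf_*$.

**Step 5: The pair amplitude is locally constant.** For a fixed time $s_0$, write Eq. (10) as

$$
\chi=e^{-s_0K}P_{s_0}\chi+\int_0^{s_0}e^{-sK}P_s\,[(2\lambda-v)\chi+J]\,ds .
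$$

For $X$ within a fixed distance of $X_0$, Eqs. (12) and (13) give

$$
\frac{\|\chi(X)-\chi(X_0)\|}{f_*}\le C\Big[\sum_Y|P_{s_0}(X,Y)-P_{s_0}(X_0,Y)|\Big]^{1/2}+Cs_0\sqrt\lambda .
$$

The bracket tends to zero as $s_0\to\infty$, by the local limit theorem. Taking $\lambda\to0$ first shows that $f(X)=f(X_0)+o(f_*)$. Periodicity extends this to all pairs of bounded separation. With Step 4 and Eq. (12), this proves Eq. (4).

Finally, Eq. (6) evaluated in $\Psi$ gives $\langle n_i^2\rangle\le C\lambda^2/U^2$, by periodicity. Every pair amplitude is therefore at most $C\lambda/U$. The equal-spin amplitudes obey an equation of the same form as that for $\chi$, with source

$$
\frac{\kappa\,[b_{j,-\sigma}^\dagger b_{i\sigma}\zeta(j,j)+b_{j\sigma}b_{i,-\sigma}^\dagger\zeta(i,i)]}{\phi_\sigma(i)\phi_\sigma(j)}.
$$

Equation (12) and the argument of this step apply to them with $\lambda/U$ in place of $f_*$. This completes the Lemma. ∎

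*Interaction Driven Loss of Order —* Raising $\mu$ increases the interaction energy per atom. This penalizes the density modulation that accompanies the SDW.

**Theorem 2.** *Fix $t,\Omega,r$ and $\mu\ge-2t$. Then $M/N\to0$ as $U\to0$, uniformly in $L$ and $\Psi$.*

For $r>\gamma^2$ and a small fixed $U$, the ratio $|M|/N$ thus equals one on an interval of $\mu$ and is small at $\mu=-2t$. It cannot be analytic in between, so there is a quantum phase transition at $U\ll t$.

To prove Theorem 2, first replace $b_i$ by a classical spinor $\psi_i$, with density $n_i$ and spin $\mathbf s_i$. The $y$ hopping is at least $-2t\sum_in_i$. The energy is therefore at least half the sum, over $x$ bonds, of

$$
\mathcal E=-4t\,\mathrm{Re}\,\psi_1^\dagger\psi_2+\Omega(s_1^z-s_2^z)+\sum_{k=1,2}\Big[\frac U2n_k^2-\frac\kappa2|\mathbf s_k|^2-(\mu+2t)n_k\Big],
$$

where 1 and 2 label the even and odd site. Equality holds for fields that depend only on column parity. We claim that every minimizer of $\mathcal E$ has $s_1^z+s_2^z=0$.

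Taking absolute values of all components preserves $s^z$ and does not raise $\mathcal E$. We can then use the real variables

$$
p=\frac{\psi_++\psi_-}{\sqrt2},\qquad \mathbf w=\psi_0\,\hat x+\frac{\psi_+-\psi_-}{\sqrt2}\,\hat z,
$$

for which $n=p^2+|\mathbf w|^2$ and $\mathbf s=2p\mathbf w$.

Let $\bar n$ and $\bar s$ be the root mean squares of $n_k$ and $|\mathbf s_k|$ over the two sites, and let $D=|\mathbf s_1-\mathbf s_2|\le2\bar s$. A minimizer has $\bar n>0$, since $\mu>\varepsilon$. Choose $\mathbf s_1',\mathbf s_2'$ of length $\bar s$ in the $xz$ plane with $\mathbf s_1'-\mathbf s_2'=-D\hat z$, and set

$$
p_1'=p_2'=\bar p,\qquad \bar p^2=\tfrac12\big(\bar n+\sqrt{\bar n^2-\bar s^2}\big),\qquad \mathbf w_k'=\frac{\mathbf s_k'}{2\bar p} .
$$

Both new densities equal $\bar n$. The quartic terms are unchanged, and the Zeeman and chemical potential terms do not increase. Since $\mathbf s_1'\cdot\mathbf s_2'=\mathbf s_1\cdot\mathbf s_2$, the overlap $\psi_1^\dagger\psi_2$ changes by

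$$
(\bar p^2-p_1p_2)(\bar p^2-\mathbf w_1\cdot\mathbf w_2)/\bar p^2 .
$$

Both factors are nonnegative. Indeed, $n^2-|\mathbf s|^2=(p^2-|\mathbf w|^2)^2$, and a root mean square is at least the mean, so

$$
\bar p^2\ge\tfrac12\sum_k\max(p_k^2,|\mathbf w_k|^2).
$$

At a minimizer the overlap cannot increase, so this must be an equality. That forces $n_1=n_2$ and $|\mathbf s_1|=|\mathbf s_2|$. Equality of the Zeeman terms forces $\mathbf s_1-\mathbf s_2=-D\hat z$, and hence $D(s_1^z+s_2^z)=0$. If $\bar s>0$, then $D>0$, because the energy of the new pair depends on $D$ as $-\Omega D+tD^2/(2\bar p^2)$. If $\bar s=0$, the claim is trivial.

We pass to the quantum problem with the usual coherent state bounds [14]. A coherent trial state gives $E\le\frac12L^2\min\mathcal E$. The antinormal ordered symbol of $H$ differs from the classical energy by at most $C\sum_i(1+Un_i)$. In the variables $\sqrt U\psi$, the function $U\mathcal E$ is a fixed coercive quartic polynomial. The average of $\mathcal D=U(\mathcal E-\min\mathcal E)$, over bonds and over the Husimi distribution of $\Psi$, is therefore $O(U)$.

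By the claim and compactness, for each $\eta>0$,

$$
U|s_1^z+s_2^z|\le\eta+C_\eta\mathcal D,\qquad U(n_1+n_2)\ge c-C\mathcal D .
$$

Averaging gives $U|M|/L^2\to0$, while $UN/L^2$ stays bounded below. ∎

*Strong Coupling Regime —* The SDW is also suppressed at small hopping, including at the noninteger fillings between Mott lobes.

**Theorem 3.** *Fix $U,r,\Omega$ and a bounded interval of $\mu$. For small $t$, uniformly in that interval,*

$$
|M|/L^2\le C\,(t/U+1/L)^{1/3}.
$$

To prove this, we return to the original frame and set $U=1$. At $t=0$, the polarized state of $n$ atoms has energy $e_n=\frac g2n(n-1)-(\mu+\Omega)n$. Other states with $n$ atoms lie at least $\Omega$ higher.

Choose $n\ge0$ to minimize $|e_{n+1}-e_n|$, and let $\Pi_i$ project onto the polarized states with $n$ and $n+1$ atoms. Define $W_i=(1+n_i^2)(1-\Pi_i)$. Outside the range of $\Pi_i$, the on-site energy exceeds its minimum by at least $cW_i$.

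By Cauchy-Schwarz, for any small fixed $\eta$ and sufficiently small $t$, each hopping term obeys

$$
T_{ij}\ge\Pi_i\Pi_jT_{ij}\Pi_i\Pi_j-\eta(W_i+W_j)-C_\eta t^2 .
$$

The projected hopping vanishes on $x$ bonds, because $\mathcal R$ reverses the spin. On $y$ bonds it describes hard-core bosons with amplitude $t(n+1)$. Their chain energy per site at filling $\nu$ is [15]

$$
e(\nu)=(1-\nu)e_n+\nu e_{n+1}-\frac{2t(n+1)}{\pi}\sin\pi\nu,
$$

up to $O(t/L)$.

The operator bounding $H$ from below commutes with every $\Pi_i$. In each block, replace the sites with $\Pi_i=0$ by the lower of the two polarized states. Bonds touching these sites have zero hopping expectation, so the chain energy remains a lower bound. Let $\nu_x$ be the resulting filling of column $x$, and let $\nu_*$ minimize $e$. Comparison with a product of optimal chains gives

$$
\frac1L\sum_x\langle e(\nu_x)-e(\nu_*)\rangle+\frac c{L^2}\sum_i\langle W_i\rangle\le C(t^2+t/L).
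$$

Since $e''(\nu)\ge ct\min(\nu,1-\nu)$, we have $e(\nu)-e(\nu_*)\ge ct|\nu-\nu_*|^3$. Also,

$$
|M|\le L\sum_x\langle|\nu_x-\nu_*|\rangle+C\sum_i\langle W_i\rangle .
$$

Hölder's inequality completes the proof. ∎

*Consequences for Experiment —* In regime (2), the saturated SDW appears for

$$
t>\frac\Omega2\sqrt{\frac{U_0}{|U_2|}-1}.
$$

With the interaction ratios quoted in Ref. [5], this is approximately $t>0.5\,\Omega$ for $^7$Li and $t>7\,\Omega$ for $^{87}$Rb. For $U_2=-0.25U_0$ it is $t>0.87\,\Omega$. As the coupling tends to zero, $|M|/N$ approaches a step function at this threshold.

The ordered state has a direct signature in spin-resolved imaging. In the basis that diagonalizes the Raman term, even columns contain only $m_z=1$ atoms and odd columns only $m_z=-1$ atoms, or the reverse. Its momentum distribution therefore satisfies $n(\mathbf q)=n(\mathbf q+\mathbf Q)$ exactly. By Eq. (5), the weight is concentrated in two peaks at $0$ and $\mathbf Q$, of width $O(1/\xi)$. Since $M$ is conserved, an experiment must set it during preparation or allow it to relax.

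We have proved magnetic long range order, but not Bose condensation in the thermodynamic limit. The statements that the order disappears are asymptotic, and we have not evaluated $\lambda_*$. The intermediate couplings sampled numerically in Ref. [5], and angles $\theta\ne\pi$, lie outside Theorems 1–3. At $\theta=\pi$, Eq. (1) makes those couplings accessible to sign-free quantum Monte Carlo.
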